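\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Qc}{\mathsf{Q}}
\newcommand{\Rc}{\mathsf{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}

\title{The quantum query complexity of class functions\\ of matrices over $\F_q$}
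\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a possibly partial function of a square matrix over a finite field which depends only on the similarity class, and suppose that the matrix is accessed through matrix-vector products. We show that the quantum and the randomized query complexities of $F$ agree up to an absolute constant, and that both can be read off the rational canonical form. In particular, one classical Krylov algorithm is optimal for all such problems. For pairs of matrices the situation is the opposite: there is a total function, invariant under simultaneous conjugation, with an exponential quantum speedup. These results answer a question from \cite{CHL}.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\F$ be the field with $q$ elements and let $\Mat_n$ be the set of $n\times n$ matrices over $\F$. No constant in this paper depends on $q$ or on $n$. We ask how many products $Av$ one must see in order to learn a basis-independent property of an unknown $A\in\Mat_n$, and whether it helps to request these products in superposition.

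\begin{defn}
A \textbf{class function} on $\Mat_n$ is a function, with values in an arbitrary set, which is defined on a union of similarity classes and is constant on each of them. It is \textbf{total} if it is defined on all of $\Mat_n$.
\end{defn}

We attach three numbers to a class function $F$, namely $\Qc(F)$, $\Rc(F)$ and $\kappa(F)$. Theorem \ref{thm:main} says that they always have the same order of magnitude.

\subsection*{The query complexities $\Qc$ and $\Rc$}

Put $V=\F^n$. A classical query chooses $v\in V$ and receives either $Av$ or $A^{t}v$, as it wishes. A quantum query is an application of the unitary operator
\[
O_A\colon |v,w\rangle\longmapsto |v,w+Av\rangle
\]
on $\ell^2(V^2)$. A quantum algorithm has, in addition, a finite-dimensional workspace. Between queries it applies arbitrary unitaries which do not depend on $A$, and it ends with a measurement. Let $\Rc(F)$ and $\Qc(F)$ be the least numbers of queries with which a randomized algorithm, respectively a quantum one, outputs $F(A)$ with probability at least $2/3$ for every $A$ in the domain of $F$. The operator $O_{A^t}$ can be implemented with one call to $O_A$ \cite[Thm.~3.1]{CHL}, so $\Qc(F)\le\Rc(F)$.

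The classical model is studied in \cite{SWYZ}. In the quantum model, van Apeldoorn and Gribling \cite{vAG} proved that testing invertibility takes $\Omega(n)$ queries. Childs, Hung and Li \cite{CHL} proved the same bound for the trace, the determinant, rank testing and linear systems. They also found exponential speedups, for instance for the parities of the columns. These speedups come from the free access to $A^t$, and they vanish once the classical algorithm may multiply on both sides. The first two open questions in \cite{CHL} concern real matrices, and were recently addressed in \cite{Childs,ACF}. The third asks, in its first part, whether there are other problems over finite fields with a quantum speedup over classical matrix-vector queries. This is the question we study.

\subsection*{Prefixes of the rational canonical form and the parameter $\kappa$}

By a \textbf{module} we mean a finite $\F[x]$-module, and $\dim$ is the dimension over $\F$. We identify the similarity class of $A\in\Mat_n$ with the module $\F^n$ on which $x$ acts as $A$. Write $Z_f=\F[x]/(f)$. Then
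\[
A\cong Z_{f_1}\oplus Z_{f_2}\oplus\cdots
\]
for unique monic polynomials with $f_{i+1}\mid f_i$, the \textbf{invariant factors} of $A$. Here $f_1$ is the minimal polynomial, and $f_i=1$ for large $i$.

\begin{defn}
For $k\ge0$, the \textbf{$k$-prefix} of $A$ is the longest sequence $(f_1,\ldots,f_j)$ of non-constant invariant factors with $\deg f_1+\cdots+\deg f_j\le k$. It may be empty. For a class function $F$, let $\kappa(F)$ be the least $k$ such that, on the domain of $F$, the value $F(A)$ is determined by the $k$-prefix of $A$.
\end{defn}

This parameter is at most $n$ and is usually easy to compute. Companion matrices have an empty $(n-1)$-prefix, so every non-constant total function of the characteristic polynomial has $\kappa=n$. The property $A^D=0$ has $\kappa=D$ for $1\le D\le n$. Diagonalizability over $\F$ has $\kappa=\min(q,n)$ for $n\ge2$. The property $\rk A\le j$ has $\kappa=2j+1$ for $n\ge2j+2$.

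\subsection*{The functions $\chi_{M,k}$ and the spaces $\cS_m$}

Our proofs use functions which are defined on matrices of all sizes at once. For a module $M$ and an integer $k$, let
\[
\chi_{M,k}(A)=|\Hom(M,A)|\cdot q^{-k\dim A/2}.
\]
For example, $\chi_{Z_f,2}(A)=q^{-\rk f(A)}$ is the probability that $f(A)$ kills a random vector. For invertible matrices, the counting functions $|\Hom(M,\cdot)|$ were introduced in \cite{EPSe}, and were shown in \cite{EPSh} to be a basis of the ring of stable characters of the groups $\GL_n(\F)$. We shall use the identities
\begin{equation}\label{eq:mult}
\chi_{M,k}(A\oplus B)=\chi_{M,k}(A)\,\chi_{M,k}(B),\qquad |\Hom(M,A)|=|\Hom(A,M)|.
\end{equation}
The second holds because $|\Hom(Z_f,Z_g)|=q^{\deg\gcd(f,g)}$.

\begin{defn}
For $m\ge1$, let $\cS_m$ be the complex span of the $\chi_{M,k}$ with $\dim M\le m$ and $k\le22m$. We call $P\in\cS_m$ \textbf{bounded} if $|P(A)|\le3$ for every module $A$ of dimension at least $128m$.
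\end{defn}

\subsection*{The main results}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that every class function $F$, partial or total, satisfies
\[
c\,\kappa(F)\le\Qc(F)\le\Rc(F)\le6\,\kappa(F).
\]
The upper bound is achieved without queries to $A^t$.
\end{theorem}

The lower bound is a consequence of a statement about arbitrary algorithms. If $\alpha(A)$ is the probability that a quantum algorithm accepts $A$, let $\bar\alpha(A)$ be the average of $\alpha$ over the similarity class of $A$.

\begin{theorem}\label{thm:prefix}
For every $\varepsilon>0$ there is an integer $C_\varepsilon\ge1$ with the following property. If a quantum algorithm makes $T$ queries, and $A,B\in\Mat_n$ have the same $C_\varepsilon T$-prefix, then $|\bar\alpha(A)-\bar\alpha(B)|\le\varepsilon$.
\end{theorem}

Both the invariance and the restriction to a single matrix are necessary. In the next theorem, an algorithm whose input is a pair may query either member.

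\begin{theorem}\label{thm:pairs}
For every $q$ and infinitely many $n$, there is a total function $F\colon\Mat_n\times\Mat_n\to\{0,1\}$, invariant under simultaneous conjugation, with
\[
\Qc(F)\le(\log n)^{O(1)}\qquad\text{and}\qquad\Rc(F)\ge n^{1/5}.
\]
For infinitely many $n$, the same bounds hold for a total, non-invariant function on $\Mat_n$.
\end{theorem}

So the speedups asked for in \cite{CHL} exist, even against two-sided classical queries. However, no similarity invariant of one matrix has a speedup by more than a constant factor.

The earlier lower bounds treat one problem at a time. The bound for the trace in \cite{CHL} uses its additivity, and the remaining bounds in \cite{vAG,CHL} reduce to a polynomial in the single variable $|\ker A|$, following \cite{KNP}. Theorem \ref{thm:main} covers all class functions and all promises. It cannot be proved by bounding the approximate degree, which may be quadratically smaller than $\kappa$ (Corollary \ref{cor:degree}). Over the reals, \emph{classical} algorithms for rotation-invariant problems are known to reduce to block Krylov iteration \cite{CDL,BN}. We could not find the equivalence of $\Rc$ and $\kappa$ over finite fields in the literature.

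The proof of Theorem \ref{thm:prefix} has two halves. First, an algorithm designed for one value of $n$ is converted into a bounded element of $\cS_{2T}$, which makes sense in all large dimensions. Second, a bounded element of $\cS_{2T}$ is shown to depend almost only on a prefix. The second half compares $A$ with modules of other dimensions, which is why the first is needed.

\subsubsection*{Paper organization and notation}

Theorems \ref{thm:main} and \ref{thm:prefix} are proved in Section \ref{sec:proofs}, and some consequences are drawn in Section \ref{sec:cor}. Section \ref{sec:Sn} compares them with what is known for permutation symmetry. Theorem \ref{thm:pairs} is proved in Section \ref{sec:pairs}, which is independent of the rest.

The letter $p$ stands for a monic irreducible polynomial, and $|p|=q^{\deg p}$. For every $d\ge1$ we fix one such polynomial $p_d$ of degree $d$. The norm of an operator or of a complex matrix is the operator norm. We have not tried to optimize constants.

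\section{Proof of the main results}\label{sec:proofs}

The two halves of the argument are the following propositions.

\begin{prop}\label{prop:extend}
Consider a quantum algorithm on $\Mat_n$ with $T\ge1$ queries. Put $m=2T$ and assume that $n\ge128m$. Then there is a bounded $P\in\cS_m$ with $|P(A)-\bar\alpha(A)|\le4q^{-n}$ for all $A\in\Mat_n$.
\end{prop}

\begin{prop}\label{prop:rigid}
Let $P\in\cS_m$ be bounded, let $r\ge8$ be an integer, and put
\[
\Delta=340m+2r,\qquad K=2(r^2+1)\Delta.
\]
If $A$ and $B$ have dimension greater than $K$ and the same $K$-prefix, then $|P(A)-P(B)|\le400\cdot2^{-r/2}$.
\end{prop}

We prove the first in Sections \ref{ss:equiv}--\ref{ss:extend} and the second in Section \ref{ss:rigid}. Section \ref{ss:krylov} gives the classical algorithm and deduces the theorems.

\subsection{Equivariant algorithms}\label{ss:equiv}

Let $G=\GL(V)$. It acts on each $\ell^2(V^s)$ by a permutation representation, which is self-dual, and we let it act trivially on $\C^d$. The next lemma combines the usual symmetrization of a quantum algorithm with the notion of the level of a representation, for which see \cite{GLT,GH}.

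\begin{lem}\label{lem:equiv}
In the setting of Proposition \ref{prop:extend}, there are $d\ge1$ and $G$-equivariant contractions $W_0,\ldots,W_m$ of $\ell^2(V^{4m})\otimes\C^d$ such that for all $A\in\Mat_n$,
\begin{equation}\label{eq:form}
\bar\alpha(A)=\langle\Omega,\,W_mO_AW_{m-1}\cdots W_1O_AW_0\,\Omega\rangle.
\end{equation}
Here $O_A$ acts on the first two copies of $V$, and $\Omega$ is the tensor product of $|0,\ldots,0\rangle$ with the first basis vector of $\C^d$.
\end{lem}

\begin{proof}
Let $\cW_0$ be the workspace. The operator $O_A^{-1}$ is the conjugate of $O_A$ by $|v,w\rangle\mapsto|v,-w\rangle$. Expanding a squared norm therefore gives
\[
\alpha(A)=\langle\psi,\,X_mO_A\cdots X_1O_A\,\psi\rangle,
\]
where $\psi\in\ell^2(V^2)\otimes\cW_0$ is a unit vector and the $X_i$ are contractions. Put $\cW=\cW_0\otimes\ell^2(G)$, with $G$ acting by left translation on the second factor, and let
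\[
\tilde\psi=|G|^{-1/2}\sum_{g\in G}g\psi\otimes|g\rangle,\qquad
\tilde X_i=\sum_{g\in G}gX_ig^{-1}\otimes|g\rangle\langle g|.
\]
Then $\tilde\psi$ is invariant and each $\tilde X_i$ is equivariant. As $g^{-1}O_Ag=O_{g^{-1}Ag}$, we have $\bar\alpha(A)=\langle\tilde\psi,\tilde X_mO_A\cdots\tilde X_1O_A\tilde\psi\rangle$.

Let $\cW^s$ be the sum of those isotypic components of $\cW$ whose type occurs in $\ell^2(V^s)$. These spaces increase with $s$, and $\tilde\psi\in\ell^2(V^2)\otimes\cW^2$ by invariance. If $\pi,\pi'$ are irreducible and there is a non-zero equivariant map $\ell^2(V^2)\otimes\pi\to\ell^2(V^2)\otimes\pi'$, then $\pi'$ occurs in $\ell^2(V^4)\otimes\pi$. Hence $\tilde X_i$ maps $\ell^2(V^2)\otimes\cW^s$ into $\ell^2(V^2)\otimes\cW^{s+4}$, while $O_A$ preserves each of these spaces.

It follows that $\tilde\psi$, and every vector to which some $\tilde X_i$ is applied, lie in $\ell^2(V^2)\otimes\cW^{4m-2}$. So we may compress all the $\tilde X_i$ to this subspace. Embed $\cW^{4m-2}$ isometrically and equivariantly in some $\ell^2(V^{4m-2})\otimes\C^d$, and extend the compressions by zero. Now take $W_0=|\tilde\psi\rangle\langle\Omega|$, $W_i=\tilde X_i$ for $0<i<m$, and $W_m=|\Omega\rangle\langle\tilde\psi|\tilde X_m$.
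\end{proof}

\subsection{Changing the dimension}\label{ss:transfer}

In this subsection and the next, $V=\F^N$ and $G=\GL(V)$ for a variable $N\ge128m$. The equivariant operators on $\ell^2(V^s)$ are spanned by linear relations, uniformly in $N$, as in Knop's interpolation category \cite{Knop}. We need to move such an operator from one $N$ to another while nearly preserving its norm. For this we use the near-orthogonality of subspace indicators; a similar device is used for the Clifford group in \cite{HMH}. Put
\[
z=q^{-N/2},\qquad\Lambda=q^{8m},\qquad\rho=\Lambda^{-4},\qquad\eta=\frac1{\Lambda-1},\qquad\beta=\frac{1+\eta}{1-\eta}.
\]
Then $z\le\rho^2$, and $\beta^{3(m+1)}\le2$ because $\Lambda\ge2^{8m}$.

For a finite-dimensional $\F$-space $E$ write $\cL(E)=\ell^2(E\otimes V)$, so that $\cL(\F^s)=\ell^2(V^s)$. For a subspace $S\le E$, let $e_S$ be $z^{\dim S}$ times the indicator of $S\otimes V$. It is an invariant unit vector. The $G$-orbit of an element of $E\otimes V=\Hom_\F(V^*,E)$ is determined by its image, so by M\"obius inversion the $e_S$ span $\cL(E)^G$.

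Now fix $E=E_0\oplus E_1$ with $E_0=E_1=\F^{4m}$, and let
\[
\cI=\cL(E)^G=\big(\cL(E_0)\otimes\cL(E_1)\big)^G.
\]
The Gram matrix $\mathsf G(z)$ of the vectors $e_S\in\cI$ has entries
\[
\langle e_S,e_{S'}\rangle=z^{\partial(S,S')},\qquad\partial(S,S')=\dim S+\dim S'-2\dim(S\cap S').
\]
Here $\partial$ is the distance in the Hasse graph of the lattice of subspaces of $E$. The degrees in this graph are at most $\Lambda$, so at most $\Lambda^i$ subspaces lie at distance $i$ from a given one. The norm of a matrix is at most the largest of its absolute row and column sums. Therefore
\begin{equation}\label{eq:gram}
\|\mathsf G(z)-I\|\le\sum_{i\ge1}(\Lambda z)^i\le\eta,
\end{equation}
and in particular the $e_S$ are a basis of $\cI$. An equivariant operator on $\cL(E_0)\otimes\C^d$ acts on $\cI\otimes\C^d$ after being tensored with the identity of $\cL(E_1)$.

\begin{lem}\label{lem:transfer}
Let $W$ be an equivariant contraction of $\cL(E_0)\otimes\C^d$ in one dimension $n\ge128m$. Then there are equivariant operators $W^{(N)}$ in all dimensions $N\ge128m$, and a matrix-valued function $\mathsf W(\zeta)$, holomorphic on the disc $|\zeta|\le\rho$, such that:
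\begin{enumerate}
\item $W^{(n)}=W$, and $\|W^{(N)}\|\le\beta^3$ for all $N$;
\item $\|\mathsf W(\zeta)\|\le\beta^3$ on the disc;
\item $\mathsf W(q^{-N/2})$ is the matrix of $W^{(N)}$ on $\cI\otimes\C^d$, with respect to the $e_S$ and the standard basis of $\C^d$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: a second basis of $\cI$.} A \emph{subquotient} is a pair $\sigma=(U_0,U_1)$ of subspaces $U_0\le U_1\le E_0$. Write $(U_0',U_1')\preceq(U_0,U_1)$ if $U_0\le U_0'$ and $U_1'\le U_1$. Let $\cL_\sigma\subseteq\cL(E_0)$ consist of the functions which are supported on $U_1\otimes V$ and invariant under translation by $U_0\otimes V$. After rescaling, it is isometric to $\cL(U_1/U_0)$. Let $\cH_\sigma$ be the orthogonal complement of $\sum_{\sigma'\prec\sigma}\cL_{\sigma'}$ in $\cL_\sigma$. By induction on the order, the spaces $\cH_\sigma$ span $\cL(E_0)$.

For $S\le E$ let $\sigma(S)=(S\cap E_0,\mathrm{pr}_0S)$, where $\mathrm{pr}_0$ is the projection to $E_0$. The invariants of $\cL_\sigma\otimes\cL(E_1)\cong\cL(U_1/U_0\oplus E_1)$ are spanned by the $e_S$ with $U_0\le S\le U_1\oplus E_1$, that is, with $\sigma(S)\preceq\sigma$. Let $\hat e_S$ be $e_S$ minus its orthogonal projection to the span of the $e_{S'}$ with $\sigma(S')\prec\sigma(S)$. Projections to subrepresentations preserve invariant vectors, so $\hat e_S$ is the projection of $e_S$ to $\cH_{\sigma(S)}\otimes\cL(E_1)$. Hence the invariants of $\cH_\sigma\otimes\cL(E_1)$ are spanned by the $\hat e_S$ with $\sigma(S)=\sigma$. By triangularity, the $\hat e_S$ are a basis of $\cI$.

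Consequently the surjection $\bigoplus_\sigma\cH_\sigma\to\cL(E_0)$ becomes injective after tensoring with $\cL(E_1)$ and taking invariants. Every irreducible constituent of its kernel occurs in $\cL(E_0)\cong\cL(E_1)^*$, and so would survive this operation. Thus the kernel is zero, and
\[
\cL(E_0)=\bigoplus_\sigma\cH_\sigma.
\]
This direct sum need not be orthogonal.

\emph{Step 2: matrices which do not depend on $N$.} Let $\gamma\colon U_1/U_0\to U_1'/U_0'$ be a linear isomorphism between subquotients $\sigma$ and $\sigma'$. It induces an equivariant unitary $\cL_\sigma\to\cL_{\sigma'}$ which carries $\cH_\sigma$ onto $\cH_{\sigma'}$. Let $Y_\gamma$ be the operator on $\cL(E_0)$ which equals this unitary on $\cH_\sigma$ and vanishes on the other summands. If $\sigma(S)=\sigma$, define $\gamma S$ by $\gamma S/U_0'=(\gamma\oplus\mathrm{id})(S/U_0)$. Then
\[
Y_\gamma\hat e_S=\begin{cases}\hat e_{\gamma S}&\text{if }\sigma(S)=\sigma,\\0&\text{otherwise.}\end{cases}
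\]
So the matrix of $Y_\gamma$ in the basis $\hat e_S$ is independent of $N$.

These matrices are linearly independent. Indeed, let $S$ be the graph of a linear map $U_1\to E_1$ with kernel $U_0$. Then $\sigma(S)=\sigma$, and the subspaces $\gamma S$ are distinct as $\gamma$ runs over all isomorphisms with source $\sigma$. By Goursat's lemma, the number of all the $\gamma$ equals the number of subspaces of $E_0\oplus E_0$. This is $\dim\cI$, which by self-duality is the dimension of $\mathrm{End}_G\,\cL(E_0)$. Hence the $Y_\gamma$ are a basis of this algebra, and the algebra acts faithfully on $\cI$. A faithful $*$-representation of a $C^*$-algebra is isometric. So an equivariant operator on $\cL(E_0)\otimes\C^d$ has the same norm as its action on $\cI\otimes\C^d$.

Write $W=\sum_\gamma Y_\gamma\otimes C_\gamma$ with complex $d\times d$ matrices $C_\gamma$, and define $W^{(N)}$ by the same formula in dimension $N$. With respect to the $\hat e_S$, all the $W^{(N)}$ have one and the same matrix $\mathsf Y$.

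\emph{Step 3: the change of basis.} Let $\mathsf J(z)$ be the matrix whose column $S$ expresses $\hat e_S$ in the basis $e_{S'}$. Let $\mathsf D_S(z)$ be obtained from $\mathsf G(z)-I$ by keeping the rows $S'$ with $\sigma(S')\prec\sigma(S)$ and replacing the others by zero. Solving the normal equations by a Neumann series, we find that column $S$ of $\mathsf J(z)$ is
\[
\sum_{l\ge0}(-\mathsf D_S(z))^l\,\delta_S,
\]
where $\delta_S$ is the coordinate vector. We use this formula to define $\mathsf J(\zeta)$ for complex $|\zeta|\le\rho$.

The matrix norm $\|\mathsf X\|_*=\max_S\sum_{S'}|\mathsf X_{S'S}|\Lambda^{2\partial(S,S')}$ is submultiplicative by the triangle inequality, and
\[
\|\mathsf D_S(\zeta)\|_*\le\sum_{i\ge1}(\Lambda\cdot\Lambda^2\cdot\rho)^i=\eta\le\tfrac12.
\]
So $\mathsf J$ is holomorphic on the disc. The matrix $\mathsf J(\zeta)-I$ has zero diagonal, and its $(S',S)$ entry has modulus at most $\Lambda^{-2\partial(S,S')}$. Summing over rows and over columns gives $\|\mathsf J(\zeta)-I\|\le\eta$.

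Put $\mathsf W(\zeta)=\mathsf J(\zeta)\mathsf Y\mathsf J(\zeta)^{-1}$, where the identity of $\C^d$ is suppressed. Then (3) holds. By Step 2,
\[
\|W^{(N)}\|=\|\mathsf G(z)^{1/2}\,\mathsf W(z)\,\mathsf G(z)^{-1/2}\|.
\]
The condition number of $\mathsf J(\zeta)$ is at most $\beta$, and by \eqref{eq:gram} that of $\mathsf G(z)^{1/2}$ is at most $\beta^{1/2}$. Taking $N=n$ gives $\|\mathsf Y\|\le\beta^{3/2}$, and (1) and (2) follow.
\end{proof}

\subsection{From algorithms to $\cS_m$}\label{ss:extend}

\begin{proof}[Proof of Proposition \ref{prop:extend}]
Apply Lemma \ref{lem:transfer} to each of $W_0,\ldots,W_m$. For $B\in\Mat_N$ with $N\ge128m$, put
\[
P^*(B)=\langle\Omega,\,W_m^{(N)}O_B\cdots W_1^{(N)}O_BW_0^{(N)}\,\Omega\rangle.
\]
Then $|P^*(B)|\le\beta^{3(m+1)}\le2$, and $P^*=\bar\alpha$ on $\Mat_n$ by \eqref{eq:form}.

We separate the queries from the other operators, as in the theory of quantum combs \cite{CDP}. Regard $\cL(E_1)$ as $m$ copies of $\ell^2(V^2)\otimes\ell^2(V^2)$, and place in each the unit vector $\Phi=z^2\sum_{y\in V^2}|y,y\rangle$. Let $\Sigma_i$ exchange the register on which $O_B$ acts with the first half of the $i$-th copy. Consider the invariant vector
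\[
\Psi=W_m^{(N)}\Sigma_m\cdots W_1^{(N)}\Sigma_1W_0^{(N)}\,(\Omega\otimes\Phi^{\otimes m}).
\]
Let $\Gamma_B$ be the indicator of the set $\{(v,w,v,w+Bv)\}\subseteq V^4$. For $y'\in V^2$ we have $\Sigma_i(|y'\rangle\otimes\Phi)=z^2\sum_y|y\rangle\otimes|y',y\rangle$. Pairing the last two registers with $\Gamma_B$ leaves $z^2O_B|y'\rangle$. Hence
\[
P^*(B)=z^{-2m}\langle\Omega\otimes\Gamma_B^{\otimes m},\Psi\rangle.
\]

The vector $|0,\ldots,0\rangle\otimes\Phi^{\otimes m}$ is one of the $e_S$, and each $\Sigma_i$ permutes the $e_S$, in both cases independently of $N$. By Lemma \ref{lem:transfer}, the component of $\Psi$ along the first basis vector of $\C^d$ is therefore $\sum_Sc_S(z)e_S$, where the functions $c_S$ do not depend on $N$, are holomorphic on $|\zeta|\le\rho$, and have modulus at most $2$ there. Thus
\begin{equation}\label{eq:expansion}
P^*(B)=\sum_{S\le E}c_S(z)\,z^{\dim S-2m}\,n_S(B),
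\end{equation}
where $n_S(B)$ is the number of $(v_i,w_i)_{i\le m}\in V^{2m}$ for which $\big(0,(v_i,w_i,v_i,w_i+Bv_i)_{i\le m}\big)$ lies in $S\otimes V$.

This condition is a system of linear equations over $\F[x]$ which depends only on $S$. The coefficients of the $v_i$ have degree at most one, and those of the $w_i$ are constants. So every minor of the system has degree at most $m$. By the Smith normal form, the system is a presentation of $\F[x]^{a_S}\oplus M_S$ with $a_S\ge0$ and $\dim M_S\le m$. Therefore
\[
n_S(B)=z^{-2a_S}|\Hom(M_S,B)|.
\]

Define $P$ by replacing each $c_S$ in \eqref{eq:expansion} by its Taylor polynomial of degree less than $16m$. As $\dim S\le8m$, the powers of $z$ which appear are at most $22m$, so $P\in\cS_m$. Since $z/\rho\le z^{1/2}\le\frac12$, Cauchy's estimates show that each $c_S(z)$ changes by at most $4z^{8m}$. Also $n_S(B)\le z^{-4m}$, and $E$ has at most $q^{64m^2}\le z^{-m}$ subspaces. So
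\[
|P(B)-P^*(B)|\le4z^{8m}\cdot z^{-2m}\cdot z^{-4m}\cdot z^{-m}=4z^m\le4q^{-N},
\]
where we used $m\ge2$. Both assertions follow.
\end{proof}

\subsection{Bounded elements of $\cS_m$}\label{ss:rigid}

We work with finite formal combinations $\omega=\sum_Ac_A[A]$ of isomorphism classes of modules, multiplied by the rule $[A][B]=[A\oplus B]$. The norm $\|\omega\|_1=\sum|c_A|$ is submultiplicative. Functions of modules extend linearly to such combinations, and by \eqref{eq:mult} each $\chi_{M,k}$ becomes a ring homomorphism. Our aim is to find a combination close to $[A]-[B]$ on which $P$ vanishes.

Given $M$ and $k$, let $\mu_{p,e}$ be the number of summands $Z_{p^{e'}}$ with $e'\ge e$ in the primary decomposition of $M$, and put $\delta_{p,e}=k-2\mu_{p,e}$. Then
\begin{equation}\label{eq:delta}
\chi_{M,k}(Z_{p^e})=|p|^{-(\delta_{p,1}+\cdots+\delta_{p,e})/2},\qquad\delta_{p,1}\le\delta_{p,2}\le\cdots\le k.
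\end{equation}
Call $\chi_{M,k}$ \textbf{admissible} if $\dim M\le m$, $k\le22m$ and $\delta_{p,1}\ge0$ for all $p$. In this case $k\ge0$, and $k=0$ only for the constant function $1$.

\begin{lem}\label{lem:adm}
A bounded $P\in\cS_m$ is a linear combination of admissible functions.
\end{lem}

\begin{proof}
Write $P$ as a combination, with non-zero coefficients, of distinct functions from the spanning set of $\cS_m$. Let $\chi$ be one of them. For every other one $\chi'$, choose a module $A'$ with $\chi'(A')\ne\chi(A')$. The operator $h\mapsto h(\,\cdot\oplus A')-\chi'(A')h$ kills $\chi'$, multiplies $\chi$ by a non-zero scalar, and multiplies each of the others by a scalar. It also preserves finiteness of the supremum of $|h|$ over modules of dimension at least $128m$. Applying all these operators, we see that this supremum is finite for $\chi$. Evaluating on large direct powers of $Z_p$ gives $\chi(Z_p)\le1$, which means $\delta_{p,1}\ge0$.
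\end{proof}

The next two lemmas deal with large and with small values of $k$, respectively. In both, $r$ and $\Delta$ are as in Proposition \ref{prop:rigid}, and $s\ge1$.

\begin{lem}\label{lem:large}
Let $A_1$ be a module generated by $s$ elements, with $\dim A_1\ge\Delta$. Then there is a combination $\nu$ of modules of dimension at least $128m$, with $\|\nu\|_1\le2^{-r}$, such that $\chi_{M,k}(\nu)=\chi_{M,k}(A_1)$ for every admissible $\chi_{M,k}$ with $k\ge s$.
\end{lem}

\begin{proof}
We first replace $A_1$ by its small quotients. Sort homomorphisms by their kernels, as in \cite[Prop.~2.2]{EPSh}. For every submodule $L\le A_1$ this gives
\[
|\Hom(A_1/L,M)|=\sum_{L'\ge L}|\Inj(A_1/L',M)|,
\]
where $\Inj$ is the set of injective homomorphisms. If $\dim M\le m$, only the $L'$ of codimension at most $m$ contribute. Invert these relations, substitute the result in the relation for $L=0$, and use \eqref{eq:mult}. We obtain
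\begin{equation}\label{eq:chains}
|\Hom(M,A_1)|=\sum_{L_0<\cdots<L_j}(-1)^j\,|\Hom(M,A_1/L_j)|,
\end{equation}
the sum being over all non-empty chains of submodules of codimension at most $m$.

Every submodule of $A_1$ is generated by $s$ elements, so it has at most $q^{(s+1)b}$ maximal submodules of codimension $b$. There are $2^m$ sequences of positive integers with sum at most $m$. Hence at most $2^mq^{(s+1)m}$ saturated chains descend from $A_1$ to codimension at most $m$. Each has at most $2^{m+1}$ subchains, so \eqref{eq:chains} has at most $q^{5sm}$ terms.

Next we restore the factor $q^{-k\dim A_1/2}$. Let $y_1,\ldots,y_l$ be the numbers $q^{-k/2}$ with $s\le k\le22m$. If there are none, take $\nu=0$. We have $l\le22m$, $y_i\le q^{-s/2}$, and $|y_i-y_{i'}|\ge y_i/4$ for $i'\ne i$. For $D\ge\Delta-m$, consider the polynomial
\[
y^{128m}\sum_{i=1}^ly_i^{D-128m}\prod_{i'\ne i}\frac{y-y_{i'}}{y_i-y_{i'}}=\sum_{b\ge128m}c_{D,b}\,y^b.
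\]
It agrees with $y^D$ at every $y_i$. Since $D-128m-l\ge189m+2r$,
\[
\sum_b|c_{D,b}|\le\sum_{i=1}^ly_i^{D-128m}(8/y_i)^{l}\le16^l\,q^{-s(189m+2r)/2}\le q^{88m-94sm-r}.
\]
Put $\xi_D=\sum_bc_{D,b}[Z_{p_b}]$. For $b>m\ge\dim M$ we have $\Hom(M,Z_{p_b})=0$. So $\chi_{M,k}(\xi_D)=q^{-kD/2}$ for all the functions in the statement. By \eqref{eq:chains}, the combination
\[
\nu=\sum_{L_0<\cdots<L_j}(-1)^j\,[A_1/L_j]\;\xi_{\dim L_j}
\]
has the required values. Its norm is at most $q^{5sm+88m-94sm-r}\le2^{-r}$.
\end{proof}

\begin{lem}\label{lem:small}
Let $A_2=Z_{g_1}\oplus\cdots\oplus Z_{g_l}$, where $l=r^2s$ and $g_{i+1}\mid g_i$. Then there is a combination $\omega_2$ with $\|\omega_2-[A_2]\|_1\le32\cdot2^{-r/2}$ and the following property. For every admissible $\chi=\chi_{M,k}$ with $k<s$, either $\chi(\omega_2)=0$, or $\chi=1$ on all modules killed by $g_l$.
\end{lem}

\begin{proof}
Cut $\{1,\ldots,l\}$ into $rs$ intervals of length $r$, and name them $I_r,I_{r+1},\ldots,I_{r+rs-1}$ from the last to the first. For $p\mid g_l$, let $e_i=e_i(p)\ge1$ be the exponent of $p$ in $g_i$, and put
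\[
\omega_{p,a}=\Big[\bigoplus_{i\in I_a}Z_{p^{e_i}}\Big]-|p|^{-a/2}\Big[\bigoplus_{i\in I_a}Z_{p^{e_i-1}}\Big].
\]
Let $\omega_2$ be the product of all the $\omega_{p,a}$ and of the class of the part of $A_2$ prime to $g_l$. Choosing the first term in every $\omega_{p,a}$ gives $[A_2]$. Moreover,
\[
\sum_{p}\sum_{a\ge r}|p|^{-a/2}\le4\sum_{b\ge1}q^{b(1-r/2)}\le16\cdot2^{-r/2}\le1.
\]
As $\exp(t)-1\le2t$ on $[0,1]$, the norm estimate follows.

If $\delta_{p,e_l}=0$ for all $p\mid g_l$, then admissibility and \eqref{eq:delta} show that $\chi=1$ on all modules killed by $g_l$. Otherwise fix $p\mid g_l$ with $\delta_{p,e_l}\ge1$, and let
\[
\varphi(a)=\sum_{i\in I_a}\delta_{p,e_i}.
\]
The exponents $e_i$ do not increase with $i$, so $\varphi$ is non-decreasing. It is integer-valued, and $r\le\varphi(a)\le rk<rs$. Thus $\varphi$ is a monotone map of $\{r,\ldots,r+rs-1\}$ to itself, and so it has a fixed point $a$. By \eqref{eq:delta}, $\chi(\omega_{p,a})$ is a multiple of $|p|^{-\varphi(a)/2}-|p|^{-a/2}=0$. Hence $\chi(\omega_2)=0$.
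\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
By Lemma \ref{lem:adm}, $P$ is a combination of admissible functions. Let $f_1,f_2,\ldots$ be the invariant factors of $A$, and let $s$ be the least index with $\deg f_1+\cdots+\deg f_s\ge\Delta$. Put $A_1=Z_{f_1}\oplus\cdots\oplus Z_{f_s}$, and take $\nu$ from Lemma \ref{lem:large}.

Suppose first that $s=1$, and write $A=A_1\oplus A'$. Let $P_0$ be the coefficient in $P$ of the constant function. Then $P_0=\lim_{b\to\infty}P(Z_{p_b})$, so $|P_0|\le3$. All other admissible functions have $k\ge1$, so $P-P_0$ vanishes on $([A_1]-\nu)[A']$. This gives $|P(A)-P_0|\le6\cdot2^{-r}$. The minimal polynomial of $B$ also has degree at least $\Delta$, for otherwise it would belong to the common prefix and be equal to $f_1$. So the same estimate holds for $B$, and we are done.

Suppose now that $s\ge2$, and put $j=s+r^2s$. The degrees of the $f_i$ do not increase, so
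\[
\deg f_1+\cdots+\deg f_j\le\frac j{s-1}\,(\deg f_1+\cdots+\deg f_{s-1})\le2(r^2+1)\Delta=K.
\]
As $\dim A>K$, the polynomials $f_1,\ldots,f_j$ are non-constant and belong to the common prefix. Therefore
\[
A=A_1\oplus A_2\oplus A_3,\qquad B=A_1\oplus A_2\oplus B_3,
\]
where $A_2=Z_{f_{s+1}}\oplus\cdots\oplus Z_{f_j}$, and $A_3$ and $B_3$ are killed by $f_j$. Take $\omega_2$ from Lemma \ref{lem:small}, and put
\[
\omega=([A_1]-\nu)\cdot\omega_2\cdot([A_3]-[B_3]).
\]
An admissible function with $k\ge s$ kills the first factor. One with $k<s$ kills the second or the third. So $P(\omega)=0$. All modules which occur in $\omega$ have dimension at least $128m$, whence
\[
|P(A)-P(B)|\le3\,\|\omega-[A]+[B]\|_1\le6\Big((1+2^{-r})(1+32\cdot2^{-r/2})-1\Big)\le400\cdot2^{-r/2}.\qedhere
\]
\end{proof}

\subsection{Computing a prefix}\label{ss:krylov}

It is well known that a few random vectors capture the leading invariant factors of a matrix; see \cite{Wie,KV}. We need the following form of this fact.

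\begin{lem}\label{lem:krylov}
For all $k,r\ge1$, the $k$-prefix of $A$ can be computed with $(r+2)k$ classical queries $v\mapsto Av$ and error probability at most $4q^{-r}$.
\end{lem}

\begin{proof}
Choose independent uniform vectors $v_1,\ldots,v_{k+r+1}$, and let $L_i$ be the submodule generated by the first $i$ of them. Build $L_1\le L_2\le\cdots$ in turn, querying $A$ once on each new basis vector. After $\dim L_i$ queries, $L_i$ is known as a module. Do not exceed $(r+2)k$ queries, and let $L_s$ be the last submodule which is completed. Output the empty sequence if $s\le r$, and the $k$-prefix of $L_s$ otherwise.

Recall that the $i$-th invariant factor of a submodule or of a quotient divides that of the module. Let $j\le k$ be the length of the $k$-prefix of $A$. If $j=0$ and $s\le r$, the output is correct. If $j\ge1$, then
\[
\dim L_{j+r+1}\le\deg f_1+\cdots+\deg f_{j+r+1}\le(r+2)k.
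\]
So in all remaining cases $s\ge j+r+1$. Suppose that $v_1,\ldots,v_{j+r+1}$ generate the quotient $Z_{f_1}\oplus\cdots\oplus Z_{f_{j+1}}$ of $A$. Then $L_s$ and $A$ have the same first $j+1$ invariant factors, and the output is correct.

For each $p$, this quotient has at most $2|p|^j$ maximal submodules with factor module $Z_p$. So the probability that the vectors fail to generate it is at most $\sum_p2|p|^{-r-1}\le2\sum_{b\ge1}q^{-rb}\le4q^{-r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prefix}]
The case $T=0$ is trivial, so let $m=2T\ge2$. Choose $r\ge8$ with $408\cdot2^{-r/2}\le\varepsilon$, and put $C_\varepsilon=2(r^2+1)(680+2r)$. The number $K$ of Proposition \ref{prop:rigid} is at most $C_\varepsilon T$, so $A$ and $B$ have the same $K$-prefix. If $n\le K$, they are similar. Otherwise $n\ge\max(128m,r)$, and Propositions \ref{prop:extend} and \ref{prop:rigid} give
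\[
|\bar\alpha(A)-\bar\alpha(B)|\le400\cdot2^{-r/2}+8q^{-n}\le\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\kappa(F)=0$, then $F$ is constant. Otherwise the upper bound is Lemma \ref{lem:krylov} with $r=4$. For the lower bound, take an algorithm for $F$ with $T=\Qc(F)$ queries, and let $F(A)\ne F(B)$. Say that the algorithm accepts when its output is $F(A)$. Then $\bar\alpha(A)\ge2/3$ and $\bar\alpha(B)\le1/3$. By Theorem \ref{thm:prefix}, $A$ and $B$ have different $C_{1/4}T$-prefixes. So $\kappa(F)\le C_{1/4}T$.
\end{proof}

\section{Corollaries of the main result}\label{sec:cor}

Theorem \ref{thm:prefix} is not limited to computing functions. It also removes any quantum advantage in sampling, and in average-case problems where the task and the input distribution are invariant under conjugation.

\begin{cor}\label{cor:simulate}
Fix $\varepsilon>0$. For every quantum algorithm with $T$ queries and a classical output, there is a randomized algorithm with $O_\varepsilon(T)$ queries and the following property. For every $A$, its output is within total variation distance $\varepsilon$ of the output of the quantum algorithm on a uniformly random conjugate of $A$.
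\end{cor}

\begin{proof}
Compute the $C_{\varepsilon/2}T$-prefix of $A$ with error at most $\varepsilon/2$. Choose a matrix $B\in\Mat_n$ with this prefix, if one exists, and simulate the quantum algorithm on a random conjugate of $B$. This needs no further queries. Now apply Theorem \ref{thm:prefix} to every set of outputs.
\end{proof}

The worst-case bound of \cite{CHL} for linear systems can be refined to a bound for each similarity class. If an invertible matrix has a known minimal polynomial of degree $D$, its inverse is a known polynomial in it of degree $D-1$. So $D-1$ classical queries solve any system, as in Wiedemann's method \cite{Wie}.

\begin{cor}\label{cor:systems}
Let $A\in\GL_n(\F)$ have a minimal polynomial of degree $D$. Suppose that a quantum algorithm with $T$ queries to $A'$ finds $A'^{-1}b$ with probability at least $2/3$, for every given $b\in V$ and every $A'$ similar to $A$. Then $D=O(T+1)$.
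\end{cor}

\begin{proof}
Run the algorithm on a uniformly random $b$, check the answer with one more query, and accept if it is correct. Then $\bar\alpha(A)\ge2/3$. Put $k=C_{1/4}(T+1)$, and suppose that $D>k+2$. Both $A$ and $B=Z_{p_{n-2}}\oplus Z_x\oplus Z_x$ then have an empty $k$-prefix. The image of $B$ has codimension two, so $\bar\alpha(B)\le q^{-2}\le1/4$. This contradicts Theorem \ref{thm:prefix}.
\end{proof}

The \textbf{approximate degree} of $F\colon\Mat_n\to\{0,1\}$ is the least $D$ for which $F$ is uniformly within $1/3$ of a sum of functions, each of which depends on only $D$ fixed products $Av_1,\ldots,Av_D$. The polynomial method \cite{BBC} rests on the fact that this number is at most $2\Qc(F)$.

\begin{cor}\label{cor:degree}
For infinitely many $n$ there is a total Boolean class function on $\Mat_n$ with approximate degree at most $\sqrt n$ and $\Qc(F)=\Theta(n)$.
\end{cor}

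\begin{proof}
Let $D\ge2$, $p=p_D$ and $n=D^2+D-1$. The dimension of $\ker p(A)$ is a multiple of $D$, so it is at most $D^2$. Let $F(A)=1$ when it equals $D^2$. The function $q^{-D^2}|\ker p(A)|$ is within $q^{-D}\le1/4$ of $F$. Moreover, $|\ker p(A)|$ is the sum, over all $(v_0,\ldots,v_D)$ satisfying the linear relation given by the coefficients of $p$, of the indicator that $Av_{i}=v_{i+1}$ for all $i<D$. So the approximate degree is at most $D$.

On the other hand, $F$ separates $Z_p^{\oplus D}\oplus Z_x^{\oplus(D-1)}$ from $Z_p^{\oplus(D-1)}\oplus Z_x^{\oplus(2D-1)}$. The $(D^2-1)$-prefix of each consists of $D-1$ copies of $xp$. So $\kappa(F)\ge D^2\ge n/2$.
\end{proof}

The approximating function in this proof is bounded only because of the residue of $n$ modulo $D$. Proposition \ref{prop:extend} shows that an algorithm cannot exploit such a coincidence. Its proof uses the factorization \eqref{eq:form} through contractions, which is the feature that distinguishes quantum algorithms from bounded polynomials in \cite{ABP}.

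\section{Analogies with the symmetric group}\label{sec:Sn}

In the ordinary query model the input is a string, and its entries are read one at a time. Each of our theorems has a counterpart there.

\paragraph{The analog of $\kappa$.}
The quantum complexity of a total symmetric Boolean function is determined by how close to the middle Hamming weight the function changes its value \cite{Pat,BBC}. Likewise, $\kappa(F)$ measures how deep in the rational canonical form the value of $F$ can still change.

\paragraph{The analog of Theorem \ref{thm:main}.}
Partial functions invariant under the symmetric group have at most a polynomial speedup \cite{AA,Cha}. A polynomial speedup does occur, already for unstructured search. The difference can be seen in the interpolation nodes. For strings they form an arithmetic progression, and Chebyshev polynomials save a square root. For matrices they form a geometric progression, as in \cite{KNP} and in Lemma \ref{lem:large}, and there is no such saving.

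\paragraph{The analog of Theorem \ref{thm:pairs}.}
A tuple of matrices up to conjugation resembles a graph of bounded degree, given by adjacency lists, up to relabeling. Promise problems about such graphs can have exponential speedups \cite{BCG}. In the ordinary model, a total function cannot \cite{BBC}. For matrices no promise is needed, because an identity between matrices can be checked on one random vector.

\section{An exponential speedup for pairs of matrices}\label{sec:pairs}

We prove Theorem \ref{thm:pairs} by applying the cheat sheet construction of \cite{ABK} to Simon's problem \cite{Sim}. Two things have to be adapted. The certificates must be expressed as matrix identities, and they must be hidden from queries which involve the whole matrix.

On the space with basis indexed by $\{0,1\}^\ell$, let $\pi_b$ be the diagonal projection to the indices whose $b$-th bit is $1$, and let $\tau_b$ flip the $b$-th bit. Operators with different subscripts commute, and
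\begin{equation}\label{eq:relations}
\pi_b^2=\pi_b,\qquad\tau_b^2=1,\qquad\tau_b\pi_b\tau_b=1-\pi_b.
\end{equation}
A matrix is diagonal exactly when it commutes with all the $\pi_b$. It has zero diagonal exactly when it is a sum of commutators $\sum_b[\pi_b,Y_b]$. Both facts are seen by considering matrix units.

Put $N=2^\ell$, with $\ell$ large. Our input $X$ is a matrix of $N\times N$ blocks, and only its diagonal blocks will affect the function. Below, $j,a,b$ range over $\{1,\ldots,\ell\}$. The diagonal blocks are:
\begin{itemize}
\item the \emph{data blocks} $X_{ja}$;
\item for every $u\in\{0,1\}^\ell$, a \emph{cell} consisting of its own blocks $D_{ja}$, $Y_{jab}$, $H_j$ and $H_j'$;
\item unused blocks, which bring the size of $X$ up to a power of two, $2^L=O(\ell^3N^2)$.
\end{itemize}
Cell $u$ is \textbf{valid} if the following hold for all $j,a,b$.
\begin{enumerate}
\item $D_{ja}^2=D_{ja}$, $\;[D_{ja},\pi_b]=0$, and $X_{ja}-D_{ja}=\sum_{b'}[\pi_{b'},Y_{jab'}]$.
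\item If $u_j=0$, then $H_jH_j'=1$ and $H_jD_{ja}=\pi_aH_j$.
\item If $u_j=1$, then the first $\ell$ diagonal entries of $H_j$ form a non-zero string $s\in\{0,1\}^\ell$, and $\tau_1^{s_1}\cdots\tau_\ell^{s_\ell}$ commutes with $D_{ja}$.
\end{enumerate}
Let $F_0(X)=1$ if some cell is valid, and $F_0(X)=0$ otherwise.

Define $\phi_j\colon\{0,1\}^\ell\to\{0,1\}^\ell$ by letting the $a$-th bit of $\phi_j(i)$ be $1$ when the $i$-th diagonal entry of $X_{ja}$ is non-zero. Condition (1) says that $D_{ja}$ is the diagonal of $X_{ja}$ and has entries $0$ and $1$. Given this, (2) can be satisfied exactly when $\phi_j$ is a bijection, and (3) exactly when $\phi_j$ has a non-zero period.

\begin{lem}\label{lem:upper}
$\Qc(F_0)\le\ell^{O(1)}$.
\end{lem}

\begin{proof}
A diagonal entry can be read in superposition with $O(1)$ queries. Run Simon's subroutine $3\ell$ times on each $\phi_j$. If $\phi_j$ has a non-zero period, the samples lie in a hyperplane of $\F_2^\ell$. If it is a bijection, they are uniform, and they fail to span with probability at most $4^{-\ell}$. Set $u_j=0$ when they span and $u_j=1$ otherwise. If there is a valid cell, then with probability at least $1-\ell4^{-\ell}$ it is cell $u$.

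Now check cell $u$. Read the entries required in (3), and test each of the $\ell^{O(1)}$ identities on ten random vectors. A valid cell always passes, and an invalid one passes with probability at most $2^{-10}$.
\end{proof}

For the classical bound we fill the irrelevant entries with noise. A \emph{transcript} of a deterministic algorithm is a sequence of queries and answers which arises from some input.

\begin{lem}\label{lem:mask}
Fix a partition of the index set, and a deterministic algorithm with $T$ two-sided queries. To each transcript one can attach at most $T$ diagonal blocks of the partition, said to be \textbf{touched}, with the following property. If the diagonal blocks of $X$ are prescribed and all other entries are independent and uniform, then the probability of the transcript depends only on the contents of the touched blocks.
\end{lem}

\begin{proof}
A transcript arises exactly when the functionals $X\mapsto\mathrm{tr}(S^tX)$ take specified values for all $S$ in a certain space $\mathcal U$. This space is spanned by the matrices $wv^t$ for the queries $Xv$ and the matrices $vw^t$ for the queries $X^tv$, with $w$ arbitrary. Let $\mathcal D$ be the space of block-diagonal matrices in $\mathcal U$, and call a block touched if some element of $\mathcal D$ is non-zero there.

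Over the algebraic closure of $\F$, a generic combination of elements of $\mathcal D$ is non-zero in every touched block, and it has rank at most $T$. So at most $T$ blocks are touched. The probability of the transcript is $q^{\dim\mathcal D-\dim\mathcal U}$ if the prescribed blocks give the specified values on $\mathcal D$, and is zero otherwise.
\end{proof}

\begin{lem}\label{lem:lower}
$\Rc(F_0)\ge\sqrt{N/6}$.
\end{lem}

\begin{proof}
Choose $u\in\{0,1\}^\ell$ uniformly, and then choose the $\phi_j$ independently. If $u_j=0$, let $\phi_j$ be a uniform bijection. If $u_j=1$, choose a uniform non-zero period, and let $\phi_j$ be a uniform injection on its cosets. Write the bits of the $\phi_j$ on the diagonals of the data blocks, set all cells and unused blocks to zero, and choose all remaining entries of $X$ uniformly. This \emph{blank} input has $F_0=0$. The \emph{filled} input is obtained by replacing cell $u$ with valid contents, chosen as a function of $u$ and of the data blocks. It has $F_0=1$.

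Put $T=\Rc(F_0)$. Some deterministic algorithm with $T$ queries distinguishes the two distributions with advantage at least $1/3$. Condition on $u$ and on the data blocks, and apply Lemma \ref{lem:mask} to the partition into $N\times N$ blocks. A transcript which touches no block of cell $u$ has the same probability for both inputs. So on the blank input, cell $u$ is touched with probability at least $1/3$.

Next apply Lemma \ref{lem:mask} to the blank input, with the data blocks split into $1\times1$ blocks. It shows that the probability of a fixed transcript $\theta$, given the $\phi_j$, depends on at most $T$ of the values $\phi_j(i)$. Given $u$, the probability that two of the arguments involved belong to the same $\phi_j$ and differ by its period is at most $\binom T2/(N-1)\le T^2/N$. Conditioned on there being no such pair, these values are distributed as they are for $u=0$. Hence
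\[
\Pr[\theta\mid u]\ge(1-T^2/N)\Pr[\theta\mid u=0]\qquad\text{for all }\theta\text{ and }u.
\]
So the distribution of the transcript given $u$ is within total variation distance $T^2/N$ of one fixed distribution. A transcript touches at most $T$ of the $N$ cells, in the sense of the first partition. Therefore $1/3\le T^2/N+T/N\le2T^2/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Since $2^L=O(\ell^3N^2)$, Lemmas \ref{lem:upper} and \ref{lem:lower} prove the statement about a single matrix. To obtain an invariant function, we make the basis a part of the input.

Put $k=2L+1$ and $n=(k+1)2^L$. For a pair $(A_1,A_2)$ in $\Mat_n$, define
\[
\Pi=A_2A_1^k,\qquad B_i=\Pi A_2A_1^{i-1}\Pi\quad(1\le i\le k),
\]
and rename $B_1,\ldots,B_k$ as $\pi_1,\ldots,\pi_L,\tau_1,\ldots,\tau_L,X$. Call the pair \emph{regular} if the following hold: $\Pi^2=\Pi$; among the $\pi_b$ and $\tau_b$, those with different subscripts commute; the relations \eqref{eq:relations} hold with $\Pi$ in place of $1$; and $\pi_1\cdots\pi_L$ has rank one.

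For a regular pair, let $e$ span the image of $\pi_1\cdots\pi_L$. The image of $\Pi$ is the direct sum of the joint eigenspaces of the $\pi_b$, and the $\tau_b$ permute these transitively. So the $2^L$ vectors $\tau_1^{s_1}\cdots\tau_L^{s_L}e$ are a basis of this image in which the $\pi_b$ and $\tau_b$ take their standard form. This basis is unique up to a common scalar, so the matrix $\hat X$ of $X$ in it is well defined. Put $F(A_1,A_2)=F_0(\hat X)$ for regular pairs, and $F=0$ for all others. Then $F$ is total and invariant under simultaneous conjugation.

Regularity can be tested with $\ell^{O(1)}$ queries and error at most $1/100$, by applying each relation, and the product $\pi_1\cdots\pi_L$, to a constant number of random vectors. This also yields a vector $e$. Let $E_{ii'}$ be the matrix units of the basis above, and let $\mathbf 1$ be the index of $e$. Each $E_{ii'}$ is a product of $O(L)$ of the $\pi_b$ and $\tau_b$, and
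\[
E_{\mathbf 1i}XE_{i\mathbf 1}\,e=\hat X_{ii}\,e.
\]
So the diagonal entries of $\hat X$ can be read in superposition with $\ell^{O(1)}$ queries. The operators which project to one block and move it to a fixed position are also such products. Hence each identity in (1)--(3) can be tested on random vectors with $\ell^{O(1)}$ queries. The algorithm of Lemma \ref{lem:upper} uses nothing else, so $\Qc(F)\le\ell^{O(1)}$.

Conversely, given $X\in\Mat_{2^L}$, let $B_1,\ldots,B_k$ be the standard $\pi_b$ and $\tau_b$ followed by $X$, and define
\[
A_1(v_1,\ldots,v_{k+1})=(0,v_1,\ldots,v_k),\qquad
A_2(v_1,\ldots,v_{k+1})=\Big(v_{k+1}+\sum_{i\le k}B_iv_i,\,0,\ldots,0\Big).
\]
Here $\Pi$ is the projection to the first coordinate, the pair is regular, and $\hat X=X$. A query to $A_1$, $A_2$ or their transposes costs at most one query to $X$ or $X^t$. So $\Rc(F)\ge\Rc(F_0)\ge\sqrt{N/6}$. Since $n=O(\ell^4N^2)$, this is at least $n^{1/5}$ for large $\ell$.
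\end{proof}

\end{document}
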